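\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Pd}{\mathsf{P}_{\mathrm{d}}}
\newcommand{\Pm}{\mathsf{P}_{\max}}
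\newcommand{\Em}{E^*_{\max}}
\newcommand{\Eu}{\overline{E}}

\begin{document}

\title{The Reliability Function of Variable-Length Lossy Joint Source-Channel Coding with Feedback Beyond Burnashev's Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete memoryless source is sent over a discrete memoryless channel with feedback, using on average one channel symbol per source symbol. Truong and Tan stated that the best excess-distortion exponent at every distortion level $D$ is $\max\{0,B(1-R(D)/C)\}$, which never exceeds Burnashev's constant $B$. We show that this formula is correct while $R(D)>0$ and is too small at every level beyond the first zero of $R$. For equiprobable sources with balanced distortion measures we find the reliability function at all levels. Beyond that zero it equals $F+\beta(F)$, where $F$ is a Cram\'er exponent of the source and $\beta$ is a distortion-rate function of the channel noise, with $\beta(0)=B$. For the maximal excess-distortion probability of codes with common randomness, we find the reliability function for every source and at all levels. For the average probability and an arbitrary source, we give a single-letter upper bound, achieve it within the factor $1-1/e$, and show that it cannot always be achieved.
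\end{abstract}
\begin{IEEEkeywords}
Variable-length codes, Joint source-channel coding, Feedback, Reliability function, Zero rate.
\end{IEEEkeywords}

\section{Introduction}
Burnashev~\cite{Bur} found the reliability function of a discrete memoryless channel (DMC) with feedback when only the mean of the decoding time is constrained. At rate $R$ it equals $B(1-R/C)$, where $C$ is the capacity and $B$ is the largest divergence between two rows of the channel. Truong and Tan~\cite{TT} posed the corresponding question for a discrete memoryless source (DMS) that must be reproduced within distortion $D$. Their answer \cite[Theorem~1]{TT}, stated for all $D$, is
\begin{equation}\label{eq:TT}
E^*(D)=\max\Big\{0,\;B\Big(1-\frac{R(D)}{C}\Big)\Big\},
\end{equation}
with $R(D)$ the rate-distortion function. According to \eqref{eq:TT}, the exponent stays at $B$ once $D$ passes the level $D_0$ at which $R(D)$ vanishes.

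In this paper we show that the exponent keeps growing, for two reasons. First, when $D>D_0$, a constant reproduction already fails only with probability about $e^{-NF}$ for some $F>0$, and confirming it over the channel gives the exponent $F+B$. Second, the decoder can do better still by letting the channel noise select its reproduction. This raises $F+B$ to as much as $F+\beta(F)$.

\subsection{Related Works}
Yamamoto and Itoh~\cite{YI} attained Burnashev's exponent with a message phase followed by a control phase. Berlin, Nakibo\u{g}lu, Rimoldi, and Telatar~\cite{Ber} gave a converse with the same two parts. Polyanskiy, Poor, and Verd\'u~\cite{PPV} studied non-vanishing error probabilities. Yavas and Tan~\cite{YT} and Yavas~\cite{Yav} have since identified the second-order term. These works concern equiprobable messages.

For lossy transmission, Kostina, Polyanskiy, and Verd\'u~\cite{KPV} found the least expected length at a fixed excess-distortion probability up to a logarithmic term, assuming $D<D_0$. Guo and Kostina~\cite{GK} obtained a Burnashev-type exponent for almost lossless transmission of streaming sources. The proof of \eqref{eq:TT} in \cite{TT} combines \cite{YI} and \cite{Ber} with Marton's source code~\cite{Mar}. We know of no earlier correction to it.

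Our code uses three known ideas. Ahlswede and Dueck~\cite{AD} used fed-back channel noise as shared randomness. A source decoder that sees the past of the source appears in the work of Weissman and Merhav~\cite{WM} and of Venkataramanan and Pradhan~\cite{VP}; our channel encoder plays that role. Random codes have bounded lists below capacity, as in Elias~\cite{Eli}.

\subsection{Main Contributions}
\begin{enumerate}
\item In the direct part, we replace the repetition code of the control phase by a code whose rejection words form a lossy description of the channel noise. An elimination rule lets the encoder use this description even when exponentially many reproductions are bad for its source sequence.
\item In the converse part, we draw a second source sequence from the decoder's output and run the encoder on it. This gives a single-letter bound for all variable-length codes.
\item The two parts match for every source under the maximal criterion, and for equiprobable sources with balanced distortion under the criterion of \cite{TT}. Under the latter criterion they also match on an interval above $D_0$ for every source with a unique best constant reproduction.
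\end{enumerate}
We do not determine the exponent of \cite{TT} for every source at every $D>D_0$. We determine it within the factor $1-1/e$, and we disprove the natural conjecture that our upper bound is always exact.

\subsection{Organization of the Paper}
Section~\ref{sec:set} defines the problem and Section~\ref{sec:main} states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the direct and converse proofs. The appendices evaluate the bounds and give the counterexample.

\subsection{Notational Conventions}
Logarithms are natural, $h$ is the binary entropy function, and $h^{-1}$ takes values in $[0,1/2]$. We write $a\wedge b=\min\{a,b\}$ and $[a]^+=\max\{a,0\}$. Bold letters are sequences. For a distribution $q$ and a channel $Q$, the output distribution is $qQ$, the mutual information is $I(q,Q)$, and
\begin{equation}\label{eq:golden}
D(Q\|P|q):=\sum_{z}q(z)D(Q(\cdot|z)\|P)=I(q,Q)+D(qQ\|P).
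\end{equation}
We use the standard estimates for types \cite[Chapter~2]{CK}.

\section{Problem Setting}\label{sec:set}
\subsection{Basic Definitions}
All alphabets are finite. The source is $\bV\sim P^N$, where $P$ is positive on $\cV$. The distortion measure $d:\cV\times\hat\cV\to[0,\infty)$ is extended to sequences by averaging. As usual, every $v$ has some $\hat v$ with $d(v,\hat v)=0$. The DMC is $W:\cX\to\cY$.

\begin{definition}
A \emph{variable-length code} consists of common randomness $U$, independent of $\bV$; encoders $f_t$, $t\ge1$, which produce the inputs $f_t(U,\bV,Y^{t-1})$; a stopping time $\tau$ of the filtration $\sigma(U,Y^t)$; and a reproduction $\hat\bV=g_\tau(U,Y^\tau)\in\hat\cV^N$. The code is \emph{deterministic} if $U$ is constant.
\end{definition}

Let $\varepsilon(\bv):=\PP(d(\bv,\hat\bV)>D\mid\bV=\bv)$. The average and maximal excess-distortion probabilities are
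\[
\Pd:=\sum_{\bv}P^N(\bv)\varepsilon(\bv),\qquad \Pm:=\max_{\bv}\varepsilon(\bv).
\]

\begin{definition}
Consider sequences of codes with
\begin{equation}\label{eq:len}
\limsup_{N\to\infty}\EE[\tau]/N\le1 .
\end{equation}
The reliability function $E^*(D)$ is the supremum of $\liminf_N-\frac1N\ln\Pd$ over deterministic sequences. The function $\Em(D)$ is the supremum of $\liminf_N-\frac1N\ln\Pm$ over all sequences.
\end{definition}

Thus $E^*(D)$ is the quantity studied in \cite{TT}. All our converse bounds allow common randomness.

\begin{definition}[Channel parameters]
Let $C$ be the capacity and $B:=\max_{a,x}D(W(\cdot|a)\|W(\cdot|x))$, attained at $(a,x)=(x_0,x_1)$. We assume $0<B<\infty$. After unused outputs are deleted, $\Lambda:=-\ln\min_{x,y}W(y|x)$ is finite. Put
\[
\ell(a,x,y):=\ln\frac{W(y|a)}{W(y|x)}\in[-\Lambda,\Lambda],
\]
and extend $\ell$ to sequences by summation. For a distribution $\alpha$ on $\cX$, $(A,Y)\sim\alpha\times W$, and $s\ge0$, define
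\begin{equation}\label{eq:beta}
\beta_\alpha(s):=\max_{P_{X|AY}:\,I(X;Y|A)\le s}\EE[\ell(A,X,Y)],\qquad \beta(s):=\sup_\alpha\beta_\alpha(s).
\end{equation}
\end{definition}

Up to sign, $\beta_\alpha$ is a conditional distortion-rate function. It is concave, nondecreasing and continuous, with values in $[0,\Lambda]$. Also
\[
\beta_\alpha(0)=\sum_a\alpha(a)\max_xD(W(\cdot|a)\|W(\cdot|x)),
\]
so $\beta(0)=B$. Moreover,
\begin{equation}\label{eq:strict}
\beta(s)>B\qquad\text{for all }s>0 .
\end{equation}
To see this, take $A=x_0$ and an output $y_*$ with $\ell(x_0,x_1,y_*)<0$. Let $X=x_1$, except that $X=x_0$ with a small probability when $Y=y_*$.

\begin{definition}[Source parameters]
Let
\[
D_0:=\min_{\hat v}\EE[d(V,\hat v)],\qquad D_\infty:=\min_{\hat v}\max_v d(v,\hat v).
\]
For $D<D_\infty$ and a distribution $q$ on $\hat\cV$, let $\cQ(q)$ be the set of channels $Q:\hat\cV\to\cV$ whose mean distortion $\sum_{v,\hat v}q(\hat v)Q(v|\hat v)d(v,\hat v)$ is \emph{at least} $D$. Define
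\begin{align*}
F(q)&:=\min_{Q\in\cQ(q)}D(Q\|P|q), & F&:=\sup_qF(q),\\
S(q)&:=\min_{Q\in\cQ(q)}I(q,Q), & S&:=\sup_qS(q).
\end{align*}
\end{definition}

We have $R(D)>0$ exactly when $D<D_0$. For $D\ge D_\infty$ a constant reproduction never fails, so both reliability functions are infinite. For $D<D_\infty$ some channel has mean distortion strictly above $D$, and by mixing, such channels are dense in $\cQ(q)$. Lagrange duality gives $F(q)=\sup_{\mu\ge0}\sum_{\hat v}q(\hat v)\{\mu D-\ln\EE[e^{\mu d(V,\hat v)}]\}$. Hence
\begin{equation}\label{eq:cramer}
F=\max_{\hat v}\,\sup_{\mu\ge0}\big\{\mu D-\ln\EE[e^{\mu d(V,\hat v)}]\big\},
\end{equation}
which is the Cram\'er exponent of the best constant reproduction. It is positive exactly when $D>D_0$. By \eqref{eq:golden}, $S(q)\le F(q)$. Finally, put
\begin{equation}\label{eq:Eu}
\Eu(D):=\sup_{q,\alpha}\,\min_{Q\in\cQ(q)}\big\{D(Q\|P|q)+\beta_\alpha(I(q,Q))\big\}.
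\end{equation}

\section{Main Result}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $0<B<\infty$.
\begin{enumerate}
\item[(a)] If $0\le D<D_0$, then $E^*(D)=\Em(D)=[B(1-R(D)/C)]^+$.
\item[(b)] If $D_0\le D<D_\infty$, then
\begin{equation}\label{eq:max}
\Em(D)=S+\beta(S),
\end{equation}
and
\begin{equation}\label{eq:avg}
\max\Big\{F+B,\;S+\beta(S),\;\Big(1-\frac1e\Big)\Eu(D)\Big\}\le E^*(D)\le\Eu(D)\le F+\beta(F).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part (a) follows from Propositions~\ref{prop:YI} and~\ref{prop:convpos}. The upper bounds in (b) are Proposition~\ref{prop:convzero}. The lower bounds follow from Proposition~\ref{prop:ach}, as shown in Appendix~\ref{app:eval}.
\end{IEEEproof}

Call $d$ \emph{balanced} if its rows are permutations of one another and so are its columns. Hamming distortion is balanced.

\begin{corollary}\label{cor:exact}
Let $D_0<D<D_\infty$. Then $E^*(D)>B$, so \eqref{eq:TT} fails. Furthermore:
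\begin{enumerate}
\item[(a)] If $P$ is uniform and $d$ is balanced, or more generally if $S=F$, then
\begin{equation}\label{eq:exact}
E^*(D)=F+\beta(F)>F+B .
\end{equation}
\item[(b)] If some distribution $Q_0$ on $\cV$ has $D(Q_0\|P)\le F$ and $\min_{\hat v}\EE_{Q_0}[d(V,\hat v)]\ge D$, then $E^*(D)=F+B$. This holds for all $D$ close enough to $D_0$ if a unique letter attains $D_0$.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{prop:gap}
There are $P$, $d$, $W$ and $D\in(D_0,D_\infty)$ with $E^*(D)<\Eu(D)$.
\end{proposition}

These two statements are proved in Appendices~\ref{app:eval} and~\ref{app:gap}. We add several remarks.
\begin{enumerate}
\item For the binary symmetric channel (BSC) with crossover probability $p<1/2$, we have $\EE[\ell]=(1-p-\PP(X=Y))\ln\frac{1-p}{p}$. The binary rate-distortion function then gives, for every $\alpha$,
\begin{equation}\label{eq:bsc}
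\beta_\alpha(s)=\Big(1-p-h^{-1}\big([h(p)-s]^+\big)\Big)\ln\frac{1-p}{p}\le B+s .
\end{equation}
For fair bits, Hamming distortion and $1/2<D<1$, formula \eqref{eq:exact} applies with $F=\ln2-h(D)$. At $p=0.1$ and $D=0.9$, it gives $E^*(D)\approx2.346$, whereas $B\approx1.758$ and $F+B\approx2.126$.

\item Consider a binary source with $P(1)=\omega<1/2$ and Hamming distortion. For $D>\omega$, $F$ is the divergence of $\mathrm{Bern}(D)$ from $\mathrm{Bern}(\omega)$. Corollary~\ref{cor:exact}(b) with $Q_0=\mathrm{Bern}(D)$ gives $E^*(D)=F+B$ for $\omega<D\le1/2$, over every channel. Over a BSC this extends to $D\le1-\omega$. Indeed, if $Q$ flips its input with probability $D$, then
\[
D(Q\|P|q)=F-q(1)(2D-1)\ln\tfrac{1-\omega}{\omega},\qquad I(q,Q)\le q(1)(2D-1)\ln\tfrac{D}{1-D},
\]
and \eqref{eq:bsc} gives $\Eu(D)\le F+B$. Table~\ref{tab} summarizes the results that hold over every channel.

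\item Deterministic codes with only $e^{o(N)}$ possible reproductions cannot exceed $F+B$ (Proposition~\ref{prop:convzero}). To attain \eqref{eq:exact}, the decoder therefore needs exponentially many reproductions, although $R(D)=0$. In particular, a zero-rate source code followed by a channel code is suboptimal.

\item The value of $E^*(D)$ in part (a) is due to Truong and Tan. We prove it afresh because two steps in \cite{TT} need repair. The converse there bounds the posterior excess-distortion probability at the end of the first phase from below, using its value one step earlier \cite[Appendix~B]{TT}. For $D>D_0$ that phase ends at time zero, and the bound fails. The direct part treats retransmissions as independent, although a sequence that the source code does not cover remains uncovered in each of them.
\end{enumerate}

\begin{table}[t]
\centering
\caption{Binary source with $P(1)=\omega\le1/2$ and Hamming distortion. In the last row, $S=\ln2-h(D)$.}
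\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
Range & Formula \eqref{eq:TT} & $E^*(D)$ & $\Em(D)$\\ \hline
$0\le D\le\omega$ & $[B(1-R(D)/C)]^+$ & the same & the same\\ \hline
$\omega<D\le1/2$ & $B$ & $F+B$ & $B$\\ \hline
$1/2<D<1$ & $B$ & $S+\beta(S)$ if $\omega=1/2$; otherwise see \eqref{eq:avg} & $S+\beta(S)$\\ \hline
\end{tabular}
\end{table}

\section{Achievability Proof}\label{sec:ach}
\begin{definition}
A \emph{trial code} is a feedback code of fixed length $N$, possibly with common randomness, whose decoder either outputs a reproduction or erases. We write $\xi(\bv)$ for the probability, given $\bV=\bv$, that it outputs a reproduction at distortion above $D$.
\end{definition}

After an erasure we send the source uncompressed, as Guo and Kostina~\cite{GK} do in their zero-error scheme.

\begin{lemma}\label{lem:trial}
If the erasure probability of a sequence of trial codes tends to zero when $\bV\sim P^N$, then
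\[
\Em(D)\ge\liminf_N-\frac1N\ln\max_\bv\xi(\bv),\qquad E^*(D)\ge\liminf_N-\frac1N\ln\EE[\xi(\bV)].
\]
\end{lemma}
\begin{IEEEproof}
Fix $E'<\infty$. Since $C>0$, for a large enough integer $c$ and all large $N$ there is a block code of length $cN$ with $|\cV|^N$ messages and maximal error probability at most $e^{-NE'}$ \cite[Section~5.6]{Gal}. After an erasure, send $\bV$ with this code, and output a zero-distortion reproduction of the decoded sequence. Then $\EE[\tau]=N+o(N)$ and $\varepsilon(\bv)\le\xi(\bv)+e^{-NE'}$. Let $E'\to\infty$.

For the second claim, first make the trial code deterministic. By Markov's inequality, some value of $U$ leaves both the erasure probability and $\EE[\xi(\bV)]$ at most three times their averages over $U$.
\end{IEEEproof}

\begin{proposition}\label{prop:YI}
For every $D\ge0$, both $E^*(D)$ and $\Em(D)$ are at least $[B(1-R(D)/C)]^+$.
\end{proposition}
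\begin{IEEEproof}
We may assume $R(D)<C$. We use one Yamamoto--Itoh block, with the acknowledgement rule of \cite{TT}. Fix $\zeta\in(R(D)/C,1)$ and $\delta>0$. By the source and channel coding theorems, $\lfloor\zeta N\rfloor$ channel uses give a tentative reproduction that is within distortion $D$ with probability tending to one.

In the remaining $n$ uses, the encoder repeats $x_0$ if the distortion is at most $D$, and repeats $x_1$ otherwise. The decoder accepts if $\sum_t\ell(x_0,x_1,Y_t)\ge n(B-\delta)$ over these uses, and erases otherwise. The erasure probability vanishes by the law of large numbers. A change of measure gives $\xi(\bv)\le e^{-n(B-\delta)}$ for every $\bv$. Apply Lemma~\ref{lem:trial}, then let $\delta\downarrow0$ and $\zeta\downarrow R(D)/C$.
\end{IEEEproof}

We turn to the new code. A \emph{profile} is a continuous function $r:[0,1]\to[0,\infty)$. It specifies the rate at which the channel output is described, with time counted backwards from the end of the trial. Put $\gamma_\alpha:=\beta_\alpha-\beta_\alpha(0)$ and
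\begin{equation}\label{eq:G}
G(s):=\beta_\alpha(0)+\max\Big\{\int_0^u\gamma_\alpha(r(w))\,dw:\ 0\le u\le1,\ \int_0^ur(w)\,dw\le s\Big\}.
\end{equation}
Then $G(0)=\beta_\alpha(0)$, and for $s,\delta\ge0$,
\begin{equation}\label{eq:Gcont}
0\le G(s+\delta)-G(s)\le\gamma_\alpha(\delta).
\end{equation}
Indeed, let $H$ be the interval between the largest feasible values of $u$ for $s$ and for $s+\delta$. Then $\int_Hr\le\delta$, and \eqref{eq:Gcont} is Jensen's inequality on $[0,1]$ for the function $r\mathbf 1_H$.

\begin{proposition}[Achievability]\label{prop:ach}
Let $D_0\le D<D_\infty$. For all $q$, $\alpha$ and profiles $r$,
\begin{align}
E^*(D)&\ge\min_{Q\in\cQ(q)}\big\{D(Q\|P|q)+G(I(q,Q))\big\},\label{eq:achavg}\\
\Em(D)&\ge S(q)+G(S(q)).\label{eq:achmax}
\end{align}
\end{proposition}

The idea is as follows. In a random codebook of rate below $F(q)$, a typical source sequence is within distortion $D$ of \emph{every} codeword. Such a sequence sends a fixed acceptance word. The decoder quantizes the resulting channel output, and the quantizer index selects the reproduction. An atypical sequence suffers excess distortion only if this index points to a codeword that is bad for it. On the only event that matters, its encoder therefore has partial advance knowledge of the channel output. It uses this knowledge to choose inputs that make that output unlikely.

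\begin{IEEEproof}[Proof of Proposition~\ref{prop:ach}]
If $F(q)=0$, both right-hand sides equal $\beta_\alpha(0)\le B$, and Proposition~\ref{prop:YI} applies. So assume $F(q)>0$.

\medskip\noindent\underline{Step 1: Describing the Channel Output}

Fix $\eta>0$ and put $L_0:=\lceil2\Lambda/\eta\rceil$. For an integer $K$, let $r_j$ be the minimum of $r$ on $[(j-1)/K,j/K]$, and let
\[
\Gamma_j:=\beta_\alpha(0)+\frac1K\sum_{i=1}^j\gamma_\alpha(r_i)\le\Lambda,\qquad 0\le j\le K .
\]
By uniform continuity, we can fix $K$ so large that
\begin{equation}\label{eq:K}
\frac{2\Lambda L_0}{K}\le\eta,\qquad \Gamma_{\lfloor Ku\rfloor}\ge\beta_\alpha(0)+\int_0^u\gamma_\alpha(r(w))\,dw-\eta\quad\text{for all }u\in[0,1].
\end{equation}
Use $K$ blocks of length $k:=\lfloor N/K\rfloor$, and ignore the leftover channel uses. Block $K$ is sent first and block $1$ last.

Choose an acceptance word $\ba\in\cX^k$ whose type tends to $\alpha$. Let $\bx^0$ be the word whose $i$th letter maximizes $D(W(\cdot|a_i)\|W(\cdot|x))$ over $x$. Put $M_j:=\lfloor e^{k(r_j+\eta)}\rfloor$. For each $j$ there are words $\bx_j(1),\dots,\bx_j(M_j)$, a map $m_j:\cY^k\to\{1,\dots,M_j\}$, and a set $\cG_j\subset\cY^k$ with $W^k(\cG_j|\ba)\to1$, such that all $\by\in\cG_j$ satisfy
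\begin{equation}\label{eq:cover}
\ell(\ba,\bx^0,\by)\ge k(\beta_\alpha(0)-\eta),\qquad
\ell\big(\ba,\bx_j(m_j(\by)),\by\big)\ge k(\beta_\alpha(r_j)-\eta).
\end{equation}
The first inequality comes from the law of large numbers. For the second, take a test channel attaining $\beta_\alpha(r_j)$. On the positions where $\ba$ has the letter $a$, apply the direct part of the rate-distortion theorem \cite[Chapter~7]{CK} to the source $W(\cdot|a)$, with distortion $\Lambda-\ell(a,x,y)$ and rate $I(X;Y|A=a)+\eta/2$. Then take the product of these codes.

For $s\ge0$, let $j(s)$ be the largest $j\in\{1,\dots,K\}$ with $M_1\cdots M_j\le e^{N(s-\eta)}$, and let $j(s)=0$ if there is none. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma_{j(s)}\ge G(s)-\gamma_\alpha(2\eta)-\eta .
\end{equation}
For $s<2\eta$ this follows from \eqref{eq:Gcont}. Otherwise, let $u$ attain $G(s-2\eta)$ and put $j=\lfloor Ku\rfloor$. Then $\ln(M_1\cdots M_j)\le N(\int_0^ur+\eta)\le N(s-\eta)$, so $j(s)\ge j$. Now \eqref{eq:K} and \eqref{eq:Gcont} give \eqref{eq:Gamma}.

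\medskip\noindent\underline{Step 2: The Reproduction Codebook}

Let $q_N\to q$ be types, and let $\bZ$ be uniform on the type class of $q_N$. Define
\[
b(\bv):=\PP(d(\bv,\bZ)>D)=:e^{-Ns(\bv)}.
\]
Suppose $b(\bv)>0$, and take the conditional type $Q_\bv$ of $\bv$ given $\bZ$ that contributes most to $b(\bv)$. Then $Q_\bv\in\cQ(q_N)$, the type of $\bv$ is $q_NQ_\bv$, and $s(\bv)=I(q_N,Q_\bv)+o(1)$ uniformly in $\bv$. The type class of $\bv$ has probability at most $e^{-ND(q_NQ_\bv\|P)}$. Every limit point of channels in $\cQ(q_N)$ belongs to $\cQ(q)$. Hence
\begin{equation}\label{eq:smin}
\min_\bv s(\bv)\ge S(q)-o(1),
\end{equation}
and, by \eqref{eq:golden}, every uniformly continuous $\psi$ on $[0,\infty)$ satisfies
\begin{equation}\label{eq:types}
-\frac1N\ln\sum_{\bv:\,b(\bv)>0}P^N(\bv)b(\bv)e^{-N\psi(s(\bv))}\ge\min_{Q\in\cQ(q)}\big\{D(Q\|P|q)+\psi(I(q,Q))\big\}-o(1).
\end{equation}

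Put $J:=j(F(q))$. The common randomness $U$ consists of independent copies $\bZ(\bmm)$ of $\bZ$, one for each tuple $\bmm=(m_1,\dots,m_J)$ with $1\le m_j\le M_j$. If $J=0$ there is a single, empty tuple. Call $\bmm$ \emph{bad for $\bv$} if $d(\bv,\bZ(\bmm))>D$. For fixed $\bv$, the tuples are bad independently, each with probability $b(\bv)$.

\medskip\noindent\underline{Step 3: Encoding and Decoding}

Let $\by_j$ be the output in block $j$, and write $m_j=m_j(\by_j)$. The decoder erases unless $\by_j\in\cG_j$ for all $j$. If it does not erase, it outputs $\bZ(m_1,\dots,m_J)$.

If no tuple is bad for $\bv$, the encoder sends $\ba$ in every block. Otherwise it sets $j_\bv:=j(s(\bv)\wedge F(q))\le J$ and proceeds as follows.
\begin{itemize}
\item In each block $j>j_\bv$ it sends $\bx^0$.
\item At the start of a block $j\le j_\bv$, it knows $m_{j+1},\dots,m_J$ by feedback. A \emph{candidate} is a bad tuple that agrees with these values. The encoder selects the lexicographically first candidate $\bmm'$ and sends $\bx_j(m'_j)$. If there is no candidate, it sends $\bx^0$.
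\end{itemize}

\medskip\noindent\underline{Step 4: Bounding the Erasure Probability}

By \eqref{eq:types} with $\psi=0$, we have $\EE[b(\bV)]\le e^{-N(F(q)-o(1))}$. There are at most $\max\{1,e^{N(F(q)-\eta)}\}$ tuples. So the probability that some tuple is bad for $\bV$ tends to zero. When none is bad, the decoder erases with probability at most $\sum_j(1-W^k(\cG_j|\ba))$, which also tends to zero.

\medskip\noindent\underline{Step 5: Bounding the Excess-Distortion Probability}

If $b(\bv)=0$, then $\xi(\bv)=0$. Fix $\bv$ with $b(\bv)>0$, and fix an output $\by=(\by_K,\dots,\by_1)$ that is not erased. Its tuple $\bmm$ does not depend on $U$. Let $W_0(\by):=\prod_jW^k(\by_j|\ba)$.

Let $L$ count the bad tuples other than $\bmm$ that agree with $\bmm$ in all coordinates above $j_\bv$. This binomial variable is independent of the event that $\bmm$ is bad. It is zero if $j_\bv=0$. Otherwise its mean is at most $M_1\cdots M_{j_\bv}b(\bv)\le e^{-N\eta}$. In both cases,
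\begin{equation}\label{eq:list}
\PP(L\ge L_0)\le e^{-N\eta L_0}\le e^{-2N\Lambda}.
\end{equation}

Suppose that $\bmm$ is bad, and follow the encoder along $\by$. The tuple $\bmm$ is a candidate in every block $j\le j_\bv$. If the selected candidate has $m'_j\ne m_j$, then it is one of the $L$ tuples just counted, and it is never a candidate again. So the encoder sends $\bx_j(m_j)$ in all but at most $L$ of these blocks. In an exceptional block, $\ell$ falls short of the second bound in \eqref{eq:cover} by at most $2k\Lambda$. If $L<L_0$, then \eqref{eq:cover} and \eqref{eq:K} give, for all large $N$,
\[
\ln\frac{W_0(\by)}{\PP(\by|\bv,U)}\ge kK(\Gamma_{j_\bv}-\eta)-2k\Lambda L_0\ge N(\Gamma_{j_\bv}-3\eta).
\]
Whatever the value of $L$, the left side is at least $-N\Lambda$. Together with \eqref{eq:list}, this yields
\[
\EE\big[\mathbf 1\{\bmm\text{ is bad}\}\,\PP(\by|\bv,U)\big]\le b(\bv)W_0(\by)\big(e^{-N(\Gamma_{j_\bv}-3\eta)}+e^{-N\Lambda}\big).
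\]
Sum over $\by$, and use $\Gamma_{j_\bv}\le\Lambda$ and \eqref{eq:Gamma}. With $\eta':=4\eta+\gamma_\alpha(2\eta)$, we obtain
\begin{equation}\label{eq:xi}
\xi(\bv)\le2\,b(\bv)\exp\big(-N[G(s(\bv)\wedge F(q))-\eta']\big).
\end{equation}

Now apply Lemma~\ref{lem:trial} and let $\eta\downarrow0$, so that $\eta'\to0$. Since $S(q)\le F(q)$, the bounds \eqref{eq:smin} and \eqref{eq:xi} give \eqref{eq:achmax}. The bounds \eqref{eq:types} and \eqref{eq:xi} give \eqref{eq:achavg} with $G(I(q,Q)\wedge F(q))$ in place of $G(I(q,Q))$.

This truncation does not lower the minimum. If $I(q,Q)>F(q)$, the truncated objective is at least $F(q)+G(F(q))$. At a channel attaining $F(q)$, the original objective is at most that value, by \eqref{eq:golden}.
\end{IEEEproof}

\section{Converse Proof}\label{sec:conv}
Fix a sequence of codes satisfying \eqref{eq:len}. The encoders are defined at all times, so we let the channel keep running after $\tau$. Both arguments below introduce a second source sequence $\tilde\bV$ and compare the inputs
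\[
A_t:=f_t(U,\bV,Y^{t-1}),\qquad X_t:=f_t(U,\tilde\bV,Y^{t-1}).
\]
Both use, for a suitable $n$, the event
\[
\cE:=\{\tau\le n,\ d(\tilde\bV,\hat\bV)>D\},
\]
which is determined by $(U,\tilde\bV,Y^n)$. For $D<D_0$ we split time into two parts, as in \cite{Ber}, but at a fixed instant.

\begin{proposition}\label{prop:convpos}
If $D<D_0$, then $\liminf_N-\frac1N\ln\Pd\le[B(1-R(D)/C)]^+$. Since $\Pm\ge\Pd$, the same bound holds for $\Pm$.
\end{proposition}
\begin{IEEEproof}
Write $R=R(D)>0$, fix $0<\delta<1\wedge(R/3)$, and put
\[
n_0:=\Big\lfloor N\Big(1\wedge\frac{R-3\delta}{C}\Big)\Big\rfloor,\qquad n:=\lceil(1+\delta)N\rceil .
\]
Let $\cB(\hat\bv):=\{\bv:d(\bv,\hat\bv)\le D\}$. Let $\cT$ be the set of sequences whose type has rate-distortion function at least $R-\delta/2$ at level $D$. The rate-distortion function is lower semicontinuous in the source distribution, so $P^N(\cT)\to1$. Summing over conditional types and using \eqref{eq:golden} gives, for large $N$,
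\[
P^N(\cT\cap\cB(\hat\bv))\le e^{-N(R-\delta)}\qquad\text{for all }\hat\bv .
\]

Let $P_Y^*$ be the capacity-achieving output distribution, and put $\imath:=\sum_{t\le n_0}\ln[W(Y_t|A_t)/P_Y^*(Y_t)]$. Its terms are bounded and have conditional means at most $C$. Chebyshev's inequality for martingales shows that $\imath\le n_0C+\delta N$ with probability tending to one. For any function $\mathbf z$ of $(U,Y^{n_0})$, changing the law of the outputs to $(P_Y^*)^{n_0}$ gives
\[
\PP\big(\bV\in\cT\cap\cB(\mathbf z),\ \imath\le n_0C+\delta N\big)\le e^{n_0C+\delta N}e^{-N(R-\delta)}\le e^{-\delta N}.
\]
Hence the posterior $\pi$ of $\bV$ given $(U,Y^{n_0})$ satisfies
\begin{equation}\label{eq:spread}
\EE\big[\max_{\hat\bv}\pi(\cB(\hat\bv))\big]\to0 .
\end{equation}

Given $(U,\bV,Y^n)$, draw $\tilde\bV$ from $\pi$. Markov's inequality gives $\PP(\tau\le n)\ge\delta/3$ for large $N$. By \eqref{eq:spread}, $\PP(\cE)\ge\delta/3-o(1)$. The terms of $\Sigma:=\sum_{t=n_0+1}^n\ell(A_t,X_t,Y_t)$ are bounded and have conditional means at most $B$. So for large $N$,
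\[
\PP\big(\cE\cap\{\Sigma\le(n-n_0)B+\delta N\}\big)\ge\delta/4 .
\]
Multiplying the law of $(U,\bV,\tilde\bV,Y^n)$ by $e^{-\Sigma}$ exchanges the roles of $\bV$ and $\tilde\bV$. Therefore
\[
\Pd\ge\EE[\mathbf 1_\cE\,e^{-\Sigma}]\ge\frac\delta4\,e^{-(n-n_0)B-\delta N}.
\]
Take exponents and let $\delta\downarrow0$.
\end{IEEEproof}

For $D>D_0$, a sequence drawn from the posterior may well lie in the final distortion ball. We therefore draw $\tilde\bV$ from the reproduction itself. It then depends on the channel noise, and $\beta_\alpha$ bounds the effect of this dependence.

\begin{lemma}\label{lem:conv}
There are distributions $q$ and $\alpha$, depending only on the sequence of codes, with the following property. Let $Q$ have mean distortion strictly above $D$ under $q$. Then there are random variables $(A,X,Y)$ with $(A,Y)\sim\alpha\times W$ and $I(X;Y|A)\le I(q,Q)$ such that, for every positive distribution $\tilde P$ on $\cV$,
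\begin{equation}\label{eq:key}
\liminf_N-\frac1N\ln\sum_\bv\tilde P^N(\bv)\varepsilon(\bv)\le D(Q\|\tilde P|q)+\EE[\ell(A,X,Y)].
\end{equation}
Suppose also that $Q'$ is $Q$ followed by a map $\phi:\cV\to\cV$, and has mean distortion strictly above $D$. Then the variables $X$ and $X'$ for $Q$ and $Q'$ can be chosen jointly so that $I(X,X';Y|A)\le I(q,Q)$.
\end{lemma}
\begin{IEEEproof}
Let $n:=\max\{N,\lceil\EE[\tau]\rceil\}$. Then $n/N\to1$ and $\PP(\tau\le n)\ge1/(n+1)$. There are polynomially many types, so for some type $q_N$ the event
\[
\cA:=\{\tau\le n,\ \hat\bV\text{ has type }q_N\}
\]
has probability $e^{-\kappa}$ with $\kappa=O(\ln N)$. Put $\alpha_N(a):=\frac1n\sum_{t\le n}\PP(A_t=a|\cA)$. Pass to a subsequence along which $q_N\to q$ and $\alpha_N\to\alpha$.

Given $Q$ and $\tilde P$, define three laws of $(U,\bV,\tilde\bV,Y^n)$ by the following densities, taken with respect to the law of $U$ times counting measure:
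\begin{align*}
\QQ&:\quad e^{\kappa}\mathbf 1_\cA\,P^N(\bv)\,Q^N(\tilde\bv|\hat\bv)\prod_{t\le n}W(y_t|a_t),\\
\PP_1&:\quad P^N(\bv)\,(q_NQ)^N(\tilde\bv)\prod_{t\le n}W(y_t|a_t),\\
\PP_2&:\quad P^N(\bv)\,\tilde P^N(\tilde\bv)\prod_{t\le n}W(y_t|x_t).
\end{align*}
Let $\nu_N$ be the law of $(A_t,X_t,Y_t)$ under $\QQ$, averaged over $t\le n$. It does not depend on $\tilde P$. Since $\hat\bV$ has type $q_N$ on $\cA$,
\begin{align}
D(\QQ\|\PP_1)&=\kappa+NI(q_N,Q),\label{eq:d1}\\
D(\QQ\|\PP_2)&=\kappa+ND(Q\|\tilde P|q_N)+n\,\EE_{\nu_N}[\ell].\label{eq:d2}
\end{align}

The pair $(A_t,X_t)$ is a function of $H_t:=(U,\bV,\tilde\bV,Y^{t-1})$. The chain rule and the convexity of divergence give
\begin{align}
D(\QQ\|\PP_1)&\ge\sum_{t\le n}\EE_\QQ\big[D(\QQ_{Y_t|H_t}\|W(\cdot|A_t))\big]\nonumber\\
&\ge n\,\EE_{\nu_N}\big[D(\nu_N(\cdot|A,X)\|W(\cdot|A))\big]\ \ge\ n\,I_{\nu_N}(X;Y|A).\label{eq:chain}
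\end{align}
Apply the same argument to the marginals of $\QQ$ and $\PP_1$ on $(U,\bV,Y^n)$, whose divergence is $\kappa$. This gives
\[
\kappa\ge n\,\EE_{\nu_N}\big[D(\nu_N(\cdot|A)\|W(\cdot|A))\big].
\]
Thus every limit point of $\nu_N$ has $(A,Y)\sim\alpha\times W$. By \eqref{eq:d1} and \eqref{eq:chain}, it also has $I(X;Y|A)\le I(q,Q)$.

Under $\QQ$, the letters of $\tilde\bV$ are independent given $\hat\bV$, and their mean distortion tends to a limit above $D$. So $\QQ(\cE)\to1$. Under $\PP_2$, the code is operating on the source $\tilde\bV\sim\tilde P^N$. So $\PP_2(\cE)\le\sum_\bv\tilde P^N(\bv)\varepsilon(\bv)$. By data processing,
\[
\QQ(\cE)\ln\frac1{\PP_2(\cE)}\le D(\QQ\|\PP_2)+\ln2 .
\]
Divide by $N$, use \eqref{eq:d2}, and pass to a further subsequence along which $\nu_N$ converges. This proves \eqref{eq:key}.

For the last claim, include $X'_t:=f_t(U,\phi(\tilde\bV),Y^{t-1})$ in $\nu_N$, with $\phi$ applied letter by letter. This is also a function of $H_t$, so \eqref{eq:chain} holds with $(X,X')$ in place of $X$. The marginal law of $(A,X',Y)$ is the one that the construction gives for $Q'$.
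\end{IEEEproof}

\begin{proposition}[Converse]\label{prop:convzero}
If $D_0\le D<D_\infty$, then
\[
E^*(D)\le\Eu(D)\le F+\beta(F),\qquad \Em(D)\le S+\beta(S).
\]
Deterministic codes with $e^{o(N)}$ possible reproductions have $\liminf_N-\frac1N\ln\Pd\le F+B$.
\end{proposition}
\begin{IEEEproof}
In \eqref{eq:key} we have $\EE[\ell]\le\beta_\alpha(I(q,Q))$. By density and continuity, the resulting bound holds for every $Q\in\cQ(q)$. Taking $\tilde P=P$ and minimizing over $Q$ gives $E^*(D)\le\Eu(D)$. A channel attaining $F(q)$ has $I(q,Q)\le F(q)$, so $\Eu(D)\le F+\beta(F)$.

The sum in \eqref{eq:key} is at most $\Pm$ for every $\tilde P$. Take $Q$ attaining $S(q)$, and let $\tilde P\to qQ$. The exponent of $\Pm$ is then at most $S(q)+\beta_\alpha(S(q))\le S+\beta(S)$.

For the last claim, repeat the proof of Lemma~\ref{lem:conv} with $\cA=\{\tau\le n,\hat\bV=\hat\bv\}$, where the fixed sequence $\hat\bv$ is chosen so that $\kappa=o(N)$. In $\PP_1$, replace $(q_NQ)^N$ by $Q^N(\cdot|\hat\bv)$. Then $D(\QQ\|\PP_1)=\kappa$, so $I(X;Y|A)=0$ in the limit. The exponent is therefore at most $F(q)+\beta_\alpha(0)\le F+B$.
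\end{IEEEproof}

\section{Conclusion}
Burnashev's constant limits the excess-distortion exponent only up to the level $D_0$. Beyond it, the source contributes an exponent of its own, and the channel can contribute more than $B$ when the reproduction depends on the noise. We have found the reliability function at all levels under the maximal criterion, and under the average criterion for equiprobable sources with balanced distortion. The exact average exponent of a general source remains open. The proof of Proposition~\ref{prop:gap} shows that a solution must account for the successive refinement~\cite{EC} of descriptions of the channel noise.

\appendices
\section{Evaluation of the Bounds}\label{app:eval}
\begin{IEEEproof}[Proof of the lower bounds in Theorem~\ref{thm:main}(b)]
The profile $r\equiv0$ in \eqref{eq:achavg} gives $E^*(D)\ge F(q)+\beta_\alpha(0)$. Taking suprema gives $F+B$.

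The profile $r\equiv S(q)$ has $G(S(q))=\beta_\alpha(S(q))$. By \eqref{eq:golden}, the right side of \eqref{eq:achavg} is at least that of \eqref{eq:achmax}. So both reliability functions are at least $S(q)+\beta_\alpha(S(q))$. Take the supremum over $q$, using the continuity of $\beta_\alpha$, and then over $\alpha$. This gives $S+\beta(S)$.

For the last bound, fix $q$ and $\alpha$, and let $\Phi$ be the inner minimum in \eqref{eq:Eu}. Put
\[
T:=\Phi-F(q)-\beta_\alpha(0)\in[0,\gamma_\alpha(F(q))].
\]
If $T=0$, the profile $r\equiv0$ achieves $\Phi$. Otherwise, let $r(u)$ be the least solution of $\gamma_\alpha(r)=Te^{u-1}$. The function $\gamma_\alpha$ is continuous and increases strictly until it reaches its maximum. Hence $r$ is continuous and increasing.

Take $Q\in\cQ(q)$, and write $s=I(q,Q)$ and $t=\gamma_\alpha(s)\wedge T$. The definitions of $\Phi$ and $F(q)$ give
\[
D(Q\|P|q)\ge F(q)+T-t .
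\]
If $t\ge T/e$, write $t=Te^{u-1}$ with $u\in[0,1]$. Then $\int_0^ur\le r(u)\le s$, so
\[
G(s)\ge\beta_\alpha(0)+\int_0^uTe^{w-1}\,dw=\beta_\alpha(0)+t-T/e .
\]
The last expression is a lower bound on $G(s)$ also when $t<T/e$. Adding the two bounds and using \eqref{eq:achavg}, we get $E^*(D)\ge\Phi-T/e\ge(1-1/e)\Phi$. Take the supremum over $q$ and $\alpha$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:exact}]
Since $F>0$, we have $E^*(D)\ge F+B>B$.

(a) If $S=F$, then \eqref{eq:avg} and \eqref{eq:strict} give \eqref{eq:exact}. Now let $P$ be uniform and $d$ balanced. Every row and every column of the matrix $(e^{\mu d(v,\hat v)})$ has the same mean $c(\mu)$. By \eqref{eq:cramer}, $F=\sup_{\mu\ge0}\{\mu D-\ln c(\mu)\}$. For uniform $q$ and $Q\in\cQ(q)$, the variational formula for divergence gives
\[
I(q,Q)\ge\mu D-\ln\sum_{v,\hat v}(qQ)(v)\,q(\hat v)\,e^{\mu d(v,\hat v)}=\mu D-\ln c(\mu).
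\]
Thus $S\ge F$, and so $S=F$.

(b) The channel with all rows equal to $Q_0$ belongs to every $\cQ(q)$ and has zero mutual information. Hence $\Eu(D)\le F+B$, which matches \eqref{eq:avg}.

Suppose that only the letter $z$ attains $D_0$. Let $Q_0$ minimize $D(Q_0\|P)$ subject to $\EE_{Q_0}[d(V,z)]\ge D$. This minimum is at most $F$. It tends to zero as $D\downarrow D_0$, because $\max_vd(v,z)\ge D_\infty>D_0$. So $Q_0\to P$, and for $D$ near $D_0$ the letter $z$ still minimizes $\EE_{Q_0}[d(V,\hat v)]$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:gap}}\label{app:gap}
We construct a source with two kinds of atypical sequences that call for incompatible descriptions of the noise. The example has a parameter $\theta$, and $o(1)$ refers to $\theta\to\infty$.

Let $\hat\cV=\{0,1\}^2$ and $\cV=\{0,1\}\cup\{0,1\}^2$. Let $d(v,\hat v)=1$ if $v$ equals $\hat v$ or the first bit of $\hat v$, and let $d(v,\hat v)=0$ otherwise. Each one-bit letter has probability $e^{-\theta/10}$, and the two-bit letters share the rest equally. Put $D=1-1/\theta$. For large $\theta$ we have $D_0<D<D_\infty=1$.

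Let $\cX=\{a_0\}\cup\{0,1\}\cup\{0,1\}^2$ and $\cY=\{0,1\}^3\cup\{\bot\}$. Write an output $y\ne\bot$ as $(y^{(1)},y^{(2)})$, where $y^{(1)}$ is its first bit and $y^{(2)}$ is the remaining pair. Define
\[
\rho(x,y):=\begin{cases}0.9,&x=y^{(1)},\\ 1,&x=y^{(2)},\\ 0,&\text{otherwise, including }x=a_0\text{ or }y=\bot.\end{cases}
\]
For $y\ne\bot$, set $W(y|a_0)=(1-1/\theta)/8$ and $W(y|x)=\theta^{-1}e^{-\theta\rho(x,y)}$ for $x\ne a_0$. Each row puts its remaining mass on $\bot$. In the limit, $a_0$ produces three fair bits and every other input produces $\bot$. Also $-\theta^{-1}\ln W(y|x)\to\rho(x,y)$. Hence, uniformly over all laws with $(A,Y)\sim\alpha\times W$,
\begin{equation}\label{eq:limit}
\theta^{-1}\EE[\ell(A,X,Y)]=\EE[\rho(X,Y)]+o(1).
\end{equation}

We first show that $\Eu(D)\ge(1-o(1))\theta$. Take $q$ uniform and $\alpha$ concentrated on $a_0$. For $Q\in\cQ(q)$, let $w$ be the probability of a one-bit letter under $qQ$. The distortion equals $1$ with probability at least $1-1/\theta$, so $H(\hat V|V)\le w\ln2+o(1)$. Therefore
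\[
I(q,Q)\ge(2-w)\ln2-o(1),\qquad D(Q\|P|q)\ge w\theta/10-\ln6 .
\]
Consider the test channel that outputs $Y^{(1)}$ with probability $w$ and $Y^{(2)}$ otherwise, using fresh fair bits when $Y=\bot$. Its mutual information is at most $(2-w)\ln2$, and $\EE[\rho]=1-w/10-o(1)$. Since $\beta_\alpha$ is nonnegative, nondecreasing and concave, \eqref{eq:limit} gives $\beta_\alpha(I(q,Q))\ge(1-w/10-o(1))\theta$. All these estimates are uniform in $Q$, and adding them proves the claim.

Suppose now that $\limsup_{\theta\to\infty}E^*(D)/\theta\ge1$. Apply Lemma~\ref{lem:conv}, with $\tilde P=P$, to codes whose exponent is at least $E^*(D)-1$. Let $Q$ copy $\hat v$, and let $Q'$ copy its first bit. Both have mean distortion $1>D$, and
\[
I(q,Q)\le2\ln2,\quad D(Q\|P|q)=O(1),\qquad I(q,Q')\le\ln2,\quad D(Q'\|P|q)=\theta/10 .
\]
Take a limit point, along a suitable sequence $\theta\to\infty$, of the resulting laws of $(A,X,X',Y)$. By \eqref{eq:key} and \eqref{eq:limit}, it satisfies
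\[
\EE[\rho(X,Y)]\ge1,\quad \EE[\rho(X',Y)]\ge0.9,\quad I(X,X';Y|A)\le2\ln2,\quad I(X';Y|A)\le\ln2 .
\]
The first inequality forces $A=a_0$ and $X=Y^{(2)}$ almost surely. Then $Y$ is uniform on $\{0,1\}^3$ and $I(X;Y)=2\ln2$. The third inequality now gives $I(X';Y|X)=0$, so $X'$ is independent of $Y^{(1)}$.

For every value $x$ of $X'$,
\[
\EE[\rho(x,Y)\mid X'=x]\le\frac12+\frac{D(P_{Y|X'=x}\|P_Y)}{\ln9}.
\]
If $x$ is $a_0$ or a single bit, this holds because the left side is at most $0.45$. If $x$ is a pair, it follows from the variational formula for divergence, since $\EE[9^{\rho(x,Y)}]=3$. Averaging over $x$ gives
\[
\EE[\rho(X',Y)]\le\frac12+\frac{\ln2}{\ln9}<0.82,
\]
which contradicts $\EE[\rho(X',Y)]\ge0.9$. Hence $\limsup_\theta E^*(D)/\theta<1\le\liminf_\theta\Eu(D)/\theta$, and every large $\theta$ gives the required example. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Bur} M.~V. Burnashev, ``Data transmission over a discrete channel with feedback. Random transmission time,'' \emph{Probl. Inf. Transm.}, vol.~12, no.~4, 1976.
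\bibitem{TT} L.~V. Truong and V.~Y.~F. Tan, ``The reliability function of variable-length lossy joint source-channel coding with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~8, 2019; arXiv:1710.07419.
\bibitem{YI} H.~Yamamoto and K.~Itoh, ``Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~6, 1979.
\bibitem{Ber} P.~Berlin, B.~Nakibo\u{g}lu, B.~Rimoldi, and E.~Telatar, ``A simple converse of Burnashev's reliability function,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.
\bibitem{YT} R.~C. Yavas and V.~Y.~F. Tan, ``Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities,'' arXiv:2401.16726.
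\bibitem{Yav} R.~C. Yavas, ``A tight second-order converse bound for variable-length feedback codes,'' arXiv:2609.11368.
\bibitem{KPV} V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Joint source-channel coding with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017.
\bibitem{GK} N.~Guo and V.~Kostina, ``Reliability function for streaming over a DMC with feedback,'' arXiv:2202.05770.
\bibitem{Mar} K.~Marton, ``Error exponent for source coding with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.
\bibitem{AD} R.~Ahlswede and G.~Dueck, ``Identification in the presence of feedback: A discovery of new capacity formulas,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
\bibitem{WM} T.~Weissman and N.~Merhav, ``On competitive prediction and its relation to rate-distortion theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~12, 2003.
\bibitem{VP} R.~Venkataramanan and S.~S. Pradhan, ``Source coding with feed-forward: Rate-distortion theorems and error exponents for a general source,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~6, 2007.
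\bibitem{Eli} P.~Elias, ``Error-correcting codes for list decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~1, 1991.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.
\bibitem{Gal} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{EC} W.~H.~R. Equitz and T.~M. Cover, ``Successive refinement of information,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~2, 1991.
\end{thebibliography}

\end{document}
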